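# Modified wave operators for long-range Hartree equations at the scaling-critical weight, for all $0<\gamma<1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the Hartree equation with potential $\lambda|x|^{-\gamma}$, $0<\gamma<1$, in dimension $n\ge2$, we construct modified wave operators on the whole space $\langle x\rangle^{-\rho}L^2$, for every $\rho\ge1-\gamma/2$. The scaling-critical endpoint is included and no weight is lost. The operators are homeomorphisms onto open sets, which we characterize by a bound on the density. The results extend to the two-parameter family of Ginibre and Velo.

## 1. Introduction

Ginibre and Velo [GV1] studied, for large $t$, the equation
$$i\partial_tu+\tfrac12\Delta u=\lambda t^{\mu-\gamma}(V*|u|^2)u,\qquad V=|x|^{-\mu},\quad x\in\mathbb R^n,\quad\lambda\in\mathbb R. \tag{1.1}$$
The Hartree equation is the case $\mu=\gamma$. Write $FH^\rho=\langle x\rangle^{-\rho}L^2$ and
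$$\rho_c=1-\gamma+\mu/2 .$$
The symmetry $u\mapsto\ell^{n/2+\rho_c}u(\ell^2t,\ell x)$ makes $\rho_c$ the critical weight.

### Previous results

The best results known to me on modified wave operators for large asymptotic states $u_+$ are the following.

| Source | Range | Space for $u_+$ | Loss |
|---|---|---|---|
| [GV1] | $\frac12<\gamma<1$, $\mu\le n-2$ | $FH^{k+1}$, suitable integers $k\ge2$ | one weight |
| [GV2] | $0<\gamma\le1$, $\mu\le n-2$ | high integer weights | grows as $\gamma\downarrow0$ |
| [N] | $\frac12<\mu=\gamma\le1$ | $FH^\rho$, $\rho>1-\frac\gamma2$ | none |
| [GV4] | $\frac12<\mu=\gamma<1$, $n\ge2$ | $FH^\rho$, $1-\frac\gamma2<\rho<\frac n2$ | none |
| [GV5] | $\frac13<\mu=\gamma<\frac12$, $n\ge2$ | $FH^\rho$, $2-\frac{5\gamma}2<\rho<\frac n2$ | none |

The paper [GV3] treats $\mu>n-2$ and low dimensions in Gevrey classes. Nakanishi [N] also shows that his operators are homeomorphisms onto open sets. Ginibre and Velo indicate that their method extends to $\gamma=1/2$, and they expect it to extend to smaller $\gamma$. They note, however, that it does not seem to cover the whole subcritical range once $\gamma\le1/2$.

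For the initial value problem with small data, see Hayashi and Naumkin [HN]. Huang and Xie [HX] recently obtained modified scattering for $n=3$ and $\mu=\gamma\le1/2$, for data small in $H^1\cap FH^N$ with $N\ge\lfloor1/\gamma\rfloor+2$.

### Results

Put
$$u(t,x)=(it)^{-n/2}e^{i|x|^2/2t}\,\bar v(1/t,x/t),\qquad w_+=\overline{\widehat u_+}.$$
Then $\|\langle x\rangle^\rho e^{-it\Delta/2}u(t)\|_{L^2}=\|v(1/t)\|_{H^\rho}$, and (1.1) becomes
$$i\partial_tv+\tfrac12\Delta v=\kappa(t)(V*|v|^2)v,\qquad\kappa(t)=\lambda t^{\gamma-2}. \tag{1.2}$$
An *$H^\rho$ solution* is a solution of (1.2) that is continuous with values in $H^\rho$. We assume
$$n\ge2,\qquad0<\gamma<1,\qquad\mu>0,\qquad\tfrac12<\rho_c<\tfrac n2. \tag{H}$$
For the Hartree equation, (H) holds for all $n\ge2$ and $0<\gamma<1$.

The phase correction $\varphi$ depends only on $m_0=|w_+|^2$. It is constructed in Proposition 9, for every $w_+\in H^{\rho_c}$, as a solution on $0<t\le1$ of
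$$\begin{cases}\partial_tm+\operatorname{div}(m\nabla\varphi)=0,&m(0)=m_0,\\ \partial_t\varphi+\nu\Delta\varphi+\frac12|\nabla\varphi|^2+\kappa V*m=0,&\varphi(1)=0.\end{cases}\tag{1.3}$$
The viscosity $\nu$ is a constant determined by a norm of $m_0$. Below, $\Delta_j$ ($j\in\mathbb Z$) are the homogeneous Littlewood–Paley blocks.

**Theorem 1.** *Assume (H), and let $\lambda\in\mathbb R$ and $\rho\ge\rho_c$.*

**(A) Existence and uniqueness.** *For every $w_+\in H^\rho$ there are $T\in(0,1]$ and an $H^\rho$ solution $v$ on $(0,T]$ such that*
$$e^{-i\varphi(t)}v(t)\to w_+\quad\text{in }H^\rho\text{ as }t\to0. \tag{1.4}$$
*Every $H^{\rho_c}$ solution satisfying (1.4) in $H^{\rho_c}$ coincides with $v$. The solution determines $w_+$.*

**(B) Continuity.** *$T$ can be chosen with the following property. If $w_{+,k}\to w_+$ in $H^\rho$, then $v_k$ exists on $(0,T]$ for large $k$, and $e^{-i\varphi_k}v_k\to e^{-i\varphi}v$ in $H^\rho$, uniformly on $(0,T]$.*

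**(C) The range.** *An $H^\rho$ solution on $(0,1]$ satisfies (1.4) for some $w_+\in H^\rho$ if and only if*
$$\sum_j2^{j(2\rho_c-n/2)}\sup_{0<t\le1}\big\|\Delta_j|v(t)|^2\big\|_{L^2}<\infty. \tag{1.5}$$

**(D) The wave operator.** *The set $\mathcal D$ of those $w_+\in H^\rho$ whose solution extends to $(0,1]$ is open. It equals $H^\rho$ if $\mu<2$, in particular for the Hartree equation. The map $\Omega:w_+\mapsto v(1)$ is a homeomorphism of $\mathcal D$ onto an open subset of $H^\rho$. This subset contains every element of $H^\rho$ that is small enough in $H^{\rho_c}$.*

In the original variables, (1.4) reads
$$\Big\|\langle x\rangle^\rho\Big(e^{-it\Delta/2}\big[e^{i\varphi(1/t,\,x/t)}u(t)\big]-u_+\Big)\Big\|_{L^2}\to0\qquad(t\to\infty).$$

The phase is the fixed point of a map $\Gamma$, whose evaluation requires solving one linear transport equation and one linear heat equation. Simpler phases often suffice.

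**Proposition 2.** *Assume (H) and $\rho_c\le\rho<n/2$. The existence and uniqueness statements in (A) remain true when $\varphi$ is replaced by either of the following.*

1. *If $\gamma>1/2$: the cut-off Dollard phase of [GV4], $\varphi_D=\frac{\lambda}{1-\gamma}t^{\gamma-1}\Theta(t^{1/2}|D|)V*m_0$. Here $\Theta$ is smooth, equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$.*
2. *If $\rho>\rho_c$: the iterate $\Gamma^{N+1}0$, for any integer $N>(1-\gamma/2)/\min(\gamma,\rho-\rho_c)$.*

The next statement shows that the threshold $\rho_c$ in (D) cannot be lowered.

**Proposition 3.** *Let $n\ge2$, $\mu=\gamma\in(0,1)$, $\lambda<0$ and $0\le\rho<\rho_c$. There are Schwartz data $v(1)$, arbitrarily small in $H^\rho$, such that $e^{-i\psi(t)}v(t)$ has no $L^2$ limit as $t\to0$, for any real function $\psi$.*

**Remark.** The proof of Theorem 1 uses only that $\kappa$ is real and continuous with $|\kappa(t)|\le Ct^{\gamma-2}$ on $(0,1]$. So $\gamma$ may be replaced by a smaller number. The theorem therefore also gives wave operators without loss for $n\ge2$, $0<\gamma\le1$, $0<\mu<n-2+2\gamma$ and $\rho>\max(\rho_c,1/2)$. This covers all parameters and all asymptotic states of [GV1, Proposition 7.5].

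**What is new.**

- For the Hartree equation, no weight is lost for any $0<\gamma<1$. The previous results without loss require $\gamma>1/3$.
- The whole subcritical range is reached for $\gamma\le1/2$, which [GV4, GV5] left open.
- The endpoint $\rho=1-\gamma/2$ is reached. This is new also for $1/2<\gamma<1$.
- The open range, small-data completeness and the criterion (1.5) hold at the critical weight for all these $\gamma$.
- The condition $\mu\le n-2$ of [GV1, GV2] is relaxed to $\mu<n-2+2\gamma$.

We do not treat $n=1$, the endpoint weight for $\gamma=1$, or completeness for all large data.

**Method and credit.** The amplitude–phase decomposition and the frequency splitting at $t^{-1/2}$ follow [GV1, GV4]. The use of local mass conservation to avoid a loss of derivatives is Nakanishi's idea [N]. An inviscid version of (1.3) with a frequency cutoff is written down in [GV5], where it is only iterated. Phases driven by the solution itself, as in Section 6, are used in [HN, HX]. System (1.3) has the forward–backward form of a mean field game [LL]. The uniqueness proof uses a splitting familiar from the Navier–Stokes equations [FLT].

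The main new step is to solve (1.3) exactly at critical regularity. Maximal parabolic regularity gives $\nabla^2\varphi\in L^1_tL^\infty_x$, so the artificial term $\nu\Delta\varphi$ is a short-range error. A large $\nu$ makes the system contractive for data of any size. No expansion in powers of $t^\gamma$ is needed.

## 2. Preliminaries

Put
$$\alpha=2-2\gamma,\qquad\omega=2\rho_c-n=\alpha+\mu-n\in(1-n,0),\qquad\beta_*=1-\gamma/2 .$$
Fix $\varepsilon>0$ with $\rho_c\pm\varepsilon\in(\frac12,\frac n2)$ and $3\varepsilon<\min(\alpha,2-\alpha)$.

Let $\|\cdot\|$ be the $L^2$ norm. The symbol of $\Delta_j$ is real, radial and supported in $2^{j-1}\le|\xi|\le2^{j+1}$. Set
$$|h|_\sigma=\sum_j2^{j(n/2+\sigma)}\|\Delta_jh\| .$$
For $\sigma\le0$ let $B^\sigma=\dot B^{n/2+\sigma}_{2,1}$, with this norm. For $\sigma>0$ let $B^\sigma\subset B^0$ be the space with norm $|\cdot|_0+|\cdot|_\sigma$. For $\sigma\ge0$, $B^\sigma$ is a subalgebra of $L^\infty$. We have $|\nabla h|_\sigma\approx|h|_{\sigma+1}$ and $|V*h|_\sigma\approx|h|_{\sigma+\mu-n}$.

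We use the following standard facts [BCD, Chapter 2]:
$$|hh'|_{\sigma+\sigma'}\lesssim|h|_\sigma|h'|_{\sigma'}\qquad(\sigma,\sigma'\le0,\ \sigma+\sigma'>-n), \tag{2.1}$$
$$|yz|_{s+s'-n}\lesssim\|y\|_{\dot H^s}\|z\|_{\dot H^{s'}}\qquad(|s|,|s'|<\tfrac n2,\ s+s'>0). \tag{2.2}$$
Also, $|F(h)|_\sigma\le C(F,\|h\|_{L^\infty})|h|_\sigma$ for real $h\in B^\sigma$, $\sigma\ge0$, and smooth $F$ with $F(0)=0$.

For functions on a time interval, which is $(0,1]$ unless the context specifies another, define
$$\|h\|_{\beta,\sigma}=\int t^{-\beta}|h(t)|_\sigma\,dt,\qquad[h]_{\beta,\sigma}=\sum_j2^{j(n/2+\sigma)}\sup_tt^{-\beta}\|\Delta_jh(t)\|,$$
$$\|h\|_{X^s}^2=\sum_j\max(1,2^j)^{2s}\sup_t\|\Delta_jh(t)\|^2 .$$
Elements of $X^s$ are required to be continuous in $H^s$. Condition (1.5) says that $[\,|v|^2]_{0,\omega}<\infty$.

Applying (2.2) to $\Delta_ly\,\Delta_{l'}z$ with $s,s'\in\{\rho_c\pm\varepsilon\}$ gains the factor $2^{-\varepsilon|j-l|-\varepsilon|j-l'|}$ at output frequency $2^j$. Summing gives
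$$[yz]_{0,\omega}\lesssim\|y\|_{X^{\rho_c}}\|z\|_{X^{\rho_c}}. \tag{2.3}$$
We also record that
$$\int_0^\infty t^{\gamma-2}\min\big(1,(t4^j)^\beta\big)\,dt=C_\beta2^{j\alpha}\qquad(\beta>1-\gamma). \tag{2.4}$$

**Lemma 4.** *Let $b\in L^1_tB^1$ be a real vector field, $c\in\{0,\frac12,1\}$ and $\operatorname{Re}\zeta\ge0$. Consider, forward in time,*
$$\partial_th+b\cdot\nabla h+c(\operatorname{div}b)h+fh-\zeta\Delta h=F,\qquad h(t_0)=h_0 .$$

**(a)** *Let $\tau\ge0$ and $-\frac n2<s<\frac n2+\tau$. Elements of $B^\tau$ are multipliers on $H^s$. If $\nabla b,f\in L^1B^\tau$, the equation is uniquely solvable in $C_tH^s$, and*
$$\|h\|_{X^s}\le C(\|h_0\|_{H^s}+\|F\|_{L^1H^s}).$$
*The constant depends on the coefficients only through the norms of $\nabla b$ and $f$ in $L^1B^\tau$.*

**(b)** *Let $f=0$. Assume either $c=0$ and $-n<\sigma\le1$, or $c=1$ and $-n-1<\sigma\le0$. The equation is uniquely solvable in $C_tB^\sigma$, and*
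$$[h]_{0,\sigma}+\operatorname{Re}\zeta\,\|h\|_{0,\sigma+2}\le C(|h_0|_\sigma+\|F\|_{0,\sigma}).$$
*The constant depends on the coefficients only through $\|b\|_{0,1}$.*

**(c)** *Fix $\zeta$. The solution operators in (a), for $s\ge0$, converge strongly if $b_k\to b$ in $L^1B^1$, $f_k\to f$ in $L^1B^0$, and $\nabla b_k,f_k$ are bounded in $L^1B^\tau$. Those in (b), for $c=1$, $\zeta=0$ and $\sigma<0$, converge strongly if $b_k\to b$ in $L^1B^0$ and $\|b_k\|_{0,1}$ is bounded.*

If $\operatorname{Re}\zeta=0$, time may also be reversed.

*Proof.* Write $h_j=\Delta_jh$ and $R_jh=\Delta_j(b\cdot\nabla h+c(\operatorname{div}b)h+fh)-b\cdot\nabla h_j$. The $L^2$ energy estimate gives
$$\tfrac d{dt}\|h_j\|+\tfrac14\operatorname{Re}\zeta\,4^j\|h_j\|\le\|\Delta_jF\|+\|R_jh\|+\|\operatorname{div}b\|_{L^\infty}\|h_j\|. \tag{2.5}$$
Let $e_j=2^{jn/2}\sum_{|l-j|\le3}(\|\Delta_l\nabla b\|+\|\Delta_lf\|)$. The commutator bound $\|[\Delta_j,b]\|_{L^2\to L^2}\lesssim2^{-j}\|\nabla b\|_{L^\infty}$ and Bernstein's inequalities give
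$$\|R_jh_l\|\lesssim\|h_l\|\times\begin{cases}|\nabla b|_0+|f|_0,&|j-l|\le3,\\ e_j2^{-(j-l)n/2},&j>l+3,\\ e_l2^{-(l-j)n/2},&j<l-3.\end{cases}\tag{2.6}$$
In the second case only frequencies of the coefficients comparable to $2^j$ contribute, and $h_l$ is estimated in $L^\infty$. In the third only frequencies comparable to $2^l$ contribute, and the product is estimated in $L^1$.

When $f=0$ there is an extra factor $2^{-|j-l|}$ in two situations. One is the second case with $c=0$, where the derivative falls on $h_l$. The other is the third case with $c=1$, where the expression is $\Delta_j\operatorname{div}(bh_l)$.

For (a), use $e_j\lesssim\max(1,2^j)^{-\tau}\|(\nabla b,f)\|_{B^\tau}$. After inserting the weights $\max(1,2^j)^s$, the matrix in (2.6) decays exponentially in $|j-l|$. It is therefore bounded on $\ell^2$. Minkowski's and Gronwall's inequalities applied to (2.5) give the estimate. Taking $b=0$ in (2.6) gives the multiplier property.

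For (b), insert the weights $2^{j(n/2+\sigma)}$ and sum over $j$ for fixed $l$. The second case is bounded by $\sum e_j\lesssim|b|_1$, by the upper restriction on $\sigma$. The third is a convergent geometric series, by the lower restriction. Gronwall's inequality gives the estimate. For $c=0$, $f=0$ and $\sigma>1$, the same computation yields
$$\sum_j2^{j(n/2+\sigma)}\|R_jh\|\lesssim|b|_1|h|_\sigma+|b|_\sigma|h|_1. \tag{2.7}$$

These estimates apply to every solution in the stated classes, which proves uniqueness. Existence follows from them by the usual smoothing of coefficients and data [BCD, Chapter 3]. The solutions so obtained in different spaces agree. Continuity in time follows from that of each block and the summability of the suprema.

For (c), by the uniform bounds it suffices to consider $h_0$ and $F$ with spectrum in a fixed annulus. The solutions are then bounded in the whole range of indices. The difference $h^{(k)}-h$ solves the $k$-th equation with zero data. Its source tends to zero in $L^1H^{-1/2}$ in case (a), and in $L^1B^{-1}$ in case (b). Interpolation finishes the proof. ∎

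**Lemma 5.** *Let $\rho\ge\rho_c$. For $t>0$, equation (1.2) is locally well posed in $H^\rho$ and conserves $\|v\|$. A solution can be continued within $(0,\infty)$ as long as $g=V*|v|^2$ stays bounded in $B^0$. In particular its lifespan does not depend on $\rho$. If $\mu<2$, it exists on $(0,\infty)$.*

*Proof.* Let $y,z\in H^s$ with $s\ge\rho_c$. By (2.2), and the algebra property when $s>n/2$, we have $V*(y\bar z)\in B^\sigma$ for $0\le\sigma<\min(2s,s+\frac n2)-\mu$. This range contains some $\sigma>s-n/2$. So the nonlinearity is a bounded trilinear map on $H^s$, and local well-posedness follows by contraction. The mass is conserved because the potential is real.

Suppose $g$ is bounded in $B^\tau$. Lemma 4(a) bounds $v$ in $H^s$ for $s\le\rho$, $s<\frac n2+\tau$. Either $s=\rho$ is allowed, or $g$ is bounded in $B^{\tau+(n-\mu)/2}$. Iteration proves the continuation criterion.

Let $\mu<2$, and take $p_-<2n/(n-\mu)<p_+$ close together. The Hölder, Hardy–Littlewood–Sobolev and fractional Leibniz inequalities give
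$$\|gv\|_{H^s}\lesssim(\|v\|_{L^{p_-}}^2+\|v\|_{L^{p_+}}^2)\|v\|_{H^s}\qquad(s=0,\ \rho_c).$$
The Strichartz time exponents associated with $p_\pm$ exceed $2$. The case $s=0$ and mass conservation therefore bound these Strichartz norms on compact subintervals of $(0,\infty)$. The case $s=\rho_c$ and Gronwall's inequality then exclude blow-up. ∎

## 3. Construction of the phase

For $\nu\ge1$ let $\theta_j(s)=\min\big(1,(\nu s4^j)^{-1}\big)$. Then
$$\int_0^\infty s^{\delta-1}\theta_j(s)\,ds=C_\delta(\nu4^j)^{-\delta}\qquad(0<\delta<1). \tag{3.1}$$
Implicit constants in Lemmas 6–8 do not depend on $\nu$.

**Lemma 6.** *Let $b\in L^1_{\rm loc}((t_0,1];B^1)$ be real with $\int_{t_0}^1|b|_1\lesssim1$. Let $P(t,s)$, $t\le s$, be the propagator of $\partial_t+\nu\Delta+b\cdot\nabla$, and put $\chi(t)=\int_t^1P(t,s)G(s)\,ds$. Let $0<\sigma\le1$. If $\beta=0$, or if $t_0=0$ and $0<\beta<1$, then*
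$$\int_{t_0}^1t^{-\beta}|\chi|_\sigma\,dt\lesssim\sum_j\int_{t_0}^1s^{1-\beta}\theta_j(s)\,|\Delta_jG(s)|_\sigma\,ds. \tag{3.2}$$
*In particular, for $t_0=0$,*
$$\|\chi\|_{\beta+\delta,\gamma}\lesssim\nu^{\delta-\gamma}[h]_{\beta,2\delta-\gamma}\quad\text{if }G=\kappa h,\ \ 0\le\delta<\gamma,\ \ 0\le\beta<1-\delta, \tag{3.3}$$
$$\|\chi\|_{\beta_*,\gamma}\lesssim\|G\|_{0,0}. \tag{3.4}$$

*Proof.* Let $y=\Delta_jG(s)$. Lemma 4(b), with the indices $\sigma$ and $\sigma-2>-n$, gives
$$|P(t,s)y|_\sigma\lesssim|y|_\sigma,\qquad\int_{t_0}^s|P(t,s)y|_\sigma\,dt\lesssim(\nu4^j)^{-1}|y|_\sigma .$$
Hence the last integral is $\lesssim s\theta_j(s)|y|_\sigma$. This proves (3.2) for $\beta=0$.

For $\beta>0$, the same bound handles $t\in[s/2,s]$. It also provides $t_1\in[s/2,s]$ with $|P(t_1,s)y|_\sigma\lesssim\theta_j(s)|y|_\sigma$. This bound propagates to all $t\le t_1$, and we integrate it against $t^{-\beta}$.

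Finally, (3.3) follows from (3.1), and (3.4) from $\theta_j(s)\le(s4^j)^{-\gamma/2}$. ∎

Let $g\in C((0,1];B^0)$ be real. Solve the linear equation
$$\partial_tZ+\nu\Delta Z+\tfrac{\kappa g}{2\nu}Z=0,\qquad Z(1)=1 .$$
Since $B^0$ is an algebra, Lemma 4(b) with $b=0$ gives $Z-1\in C_tB^0\cap L^1_{\rm loc}B^2$. By the maximum principle, $Z$ is bounded below by a positive constant, locally in $t>0$. The Hopf–Cole transform $\varphi=\mathcal H_\nu g:=2\nu\log Z$ solves
$$\partial_t\varphi+\nu\Delta\varphi+\tfrac12|\nabla\varphi|^2+\kappa g=0,\qquad\varphi(1)=0. \tag{3.5}$$
By the composition estimate and the equation, $\varphi\in W^{1,1}_{\rm loc}B^0\cap L^1_{\rm loc}B^2$. In the same way, if $g$ is locally bounded in $B^\sigma$ with $\sigma>0$, then $\varphi\in L^\infty_{\rm loc}B^\sigma\cap L^1_{\rm loc}B^{\sigma+2}$. The construction works equally on any interval $(t_0,1]$.

Differentiating (3.5) gives
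$$\nabla\varphi(t)=\int_t^1\kappa(s)P(t,s)\nabla g(s)\,ds,\qquad\text{with }b=\nabla\varphi. \tag{3.6}$$
If $\varphi'=\mathcal H_{\nu'}g'$, then $\chi=\varphi-\varphi'$ vanishes at $t=1$ and solves
$$\partial_t\chi+\nu\Delta\chi+\tfrac12\nabla(\varphi+\varphi')\cdot\nabla\chi=-\kappa(g-g')-(\nu-\nu')\Delta\varphi'. \tag{3.7}$$

Define
$$\mathcal P=\{\varphi\text{ real}:\ \|\varphi\|_{0,0}<\infty,\ \|\varphi\|_{0,2}\le1\},\qquad\mathcal N_\nu(g;I)=\sum_j\int_Is^{\gamma-1}\theta_j(s)|\Delta_jg(s)|_2\,ds .$$
By (3.1), $\mathcal N_\nu(g;I)\lesssim\nu^{-\gamma}[g]_{0,\alpha}$.

**Lemma 7.** *Let $\varphi=\mathcal H_\nu g$ and $A(t)=\int_t^1|\varphi|_2$.*

**(i)** *There is a constant $C_0$ such that $A(t)\le1$ implies $A(t)\le C_0\mathcal N_\nu(g;[t,1])$.*

**(ii)** *Suppose that $\nu^{-\gamma}[g]_{0,\alpha}$ is small enough and that $g$ is bounded in $B^\sigma$ for some $\sigma\ge0$. Then $\varphi\in\mathcal P$ and*
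$$\sup_tt^{1-\gamma}|\varphi(t)|_\sigma+\|\varphi\|_{0,\sigma+2\delta}\lesssim\sup_t|g|_\sigma\qquad(0\le\delta<\gamma).$$

*Proof.* Part (i) is (3.2) applied to (3.6), with $\sigma=1$ and $\beta=0$.

Under the hypothesis of (ii), part (i) and the continuity of $A$ give $A\le1$ on $(0,1]$. Apply the energy estimate of Lemma 4(b) to the equation for $\nabla\varphi$, with index $\sigma-1$. Use (2.7) if $\sigma>2$. In all cases the commutator terms are $\lesssim|\varphi|_2|\varphi|_\sigma$. Therefore
$$|\varphi(t)|_\sigma+\int_t^1|\varphi|_{\sigma+2}\lesssim t^{\gamma-1}\sup|g|_\sigma .$$
Interpolation and Hölder's inequality give $\int_t^{2t}|\varphi|_{\sigma+2\delta}\lesssim t^{\gamma-\delta}\sup|g|_\sigma$. Sum over dyadic $t\le1/2$. The case $\sigma=\delta=0$ shows that $\varphi\in\mathcal P$. ∎

Now let $m_0=|w_+|^2$ with $w_+\in H^{\rho_c}$. By (2.2), $m_0\in B^\sigma$ for $-n<\sigma\le\omega$. For real $\varphi\in L^1(0,1;B^2)$, let $m^\varphi$ solve the first equation of (1.3). By Lemma 4(b), $[m^\varphi]_{0,\sigma}\lesssim|m_0|_\sigma$ whenever $m_0\in B^\sigma$ and $-n<\sigma\le0$.

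**Lemma 8.** *Let $\varphi,\varphi'\in L^1(0,1;B^2)$ be real. Let $0<\sigma\le1$, $\beta,\delta\ge0$ and $\omega+2\delta<0$. Then, with constants depending on $\|\varphi\|_{0,2}+\|\varphi'\|_{0,2}$,*
$$[V*(m^\varphi-m^{\varphi'})]_{\beta,\sigma+2\delta-2\gamma}\lesssim|m_0|_{\omega+2\delta}\|\varphi-\varphi'\|_{\beta,\sigma}. \tag{3.8}$$
*If $\frac12\le\beta<1$ and $\beta>1-\gamma$, then*
$$\|\kappa V*(m^\varphi-m^{\varphi'})\|_{0,0}\lesssim|m_0|_\omega\big(1+\|\varphi-\varphi'\|_{\beta,2-2\beta}\big). \tag{3.9}$$

*Proof.* The difference $d=m^\varphi-m^{\varphi'}$ solves the continuity equation for $\nabla\varphi$, with zero data and source $-\operatorname{div}(m^{\varphi'}\nabla(\varphi-\varphi'))$. Since $\omega>1-n$, (2.1) bounds this source in $B^{\omega+2\delta+\sigma-2}$ by $C|m_0|_{\omega+2\delta}|\varphi-\varphi'|_\sigma$. The index exceeds $-n-1$. Apply Lemma 4(b) inside Duhamel's formula and use $t^{-\beta}\le s^{-\beta}$ for $s\le t$. This gives (3.8).

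Take $\sigma=2-2\beta$ and $\delta=0$, and combine (3.8) with $[d]_{0,\omega}\lesssim|m_0|_\omega$. We get
$$|\Delta_jV*d(t)|_0\le c_j2^{-j\alpha}\min\big(1,(t4^j)^\beta\big),$$
where $\sum c_j$ is bounded by the right side of (3.9). Now use (2.4). ∎

With $C_1$ a large constant depending only on $n,\gamma,\mu,\lambda$, set
$$\nu=C_1(1+|m_0|_\omega)^{1/\gamma},\qquad\Gamma\varphi=\mathcal H_\nu(V*m^\varphi).$$

**Proposition 9.** *The map $\Gamma$ sends $\mathcal P$ into itself, and*
$$\|\Gamma\varphi-\Gamma\varphi'\|_{\beta,\gamma}\le\tfrac12\|\varphi-\varphi'\|_{\beta,\gamma}\qquad(\beta=0,\ \beta_*). \tag{3.10}$$
*It has a unique fixed point $\varphi\in\mathcal P$, and $(m,\varphi)=(m^\varphi,\varphi)$ solves (1.3). If $w_{+,k}\to w_+$ in $H^{\rho_c}$, then*
$$\|\varphi_k-\varphi\|_{0,1}+\|\varphi_k-\varphi\|_{0,2}+[m_k-m]_{0,\omega}\to0,$$
*and $\varphi_k(t)\to\varphi(t)$ in $B^0$ for each $t>0$.*

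*Proof.* On $\mathcal P$ we have $[V*m^\varphi]_{0,\alpha}\lesssim|m_0|_\omega$. By Lemma 7, $\Gamma\varphi\in\mathcal P$ and $\|\Gamma\varphi\|_{0,0}\lesssim|m_0|_{\mu-n}$.

By (3.7), (3.3) and (3.8), with $\delta=0$ and $\sigma=\gamma$, the Lipschitz constant in (3.10) is at most $C\nu^{-\gamma}|m_0|_\omega$. This is at most $\frac12$ for large $C_1$. So the iterates of any element of $\mathcal P$ are Cauchy in $\|\cdot\|_{0,\gamma}$. Their limit lies in $\mathcal P$ by Fatou's lemma, and it is the unique fixed point.

Let $w_{+,k}\to w_+$. Then $m_{0,k}\to m_0$ in $B^{\mu-n}\cap B^\omega$, and $\nu_k\to\nu$. By (3.7) and Lemma 4(b),
$$|(\Gamma_k\varphi-\varphi)(t)|_0\lesssim t^{\gamma-1}|m_{0,k}-m_0|_{\mu-n}+|\nu_k-\nu| .$$
Interpolating with the bound in $\|\cdot\|_{0,2}$ gives
$$\|\varphi_k-\varphi\|_{0,\gamma}\le2\|\Gamma_k\varphi-\varphi\|_{0,\gamma}\to0,$$
and then $\|\varphi_k-\varphi\|_{0,1}\to0$. Lemma 4(c) yields $[m_k-m]_{0,\sigma}\to0$ for $\sigma=\omega$ and $\sigma=\mu-n$. Using (3.7) again, $\varphi_k(t)\to\varphi(t)$ in $B^0$.

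It remains to show that the high frequencies of $\varphi_k$ are uniformly small in $\|\cdot\|_{0,2}$. In (3.6), split $g_k=V*m_k$ into its blocks with $j\le N$ and those with $j>N$. Since $g_k$ converges in $[\cdot]_{0,\alpha}$, (3.2) shows that the second part contributes to $\|\nabla\varphi_k\|_{0,1}$ an amount that tends to zero as $N\to\infty$, uniformly in $k$.

For the first part, Lemma 4(b) and interpolation give
$$\int_0^s|P_k(t,s)y|_{1+\gamma}\,dt\lesssim s^{1-\gamma/2}|y|_1 .$$
The function $s^{1-\gamma/2}\kappa(s)$ is integrable. So for fixed $N$ the first part is bounded in $\|\cdot\|_{0,1+\gamma}$, uniformly in $k$. This proves the claim. ∎

## 4. The final state problem at critical regularity

Call a real function $\varphi\in W^{1,1}_{\rm loc}((0,1];B^0)\cap L^1(0,1;B^2)$ a *phase*. It is *admissible* for $m_0$ if
$$r:=\partial_t\varphi+\tfrac12|\nabla\varphi|^2+\kappa V*m^\varphi\in L^1(0,1;B^0).$$
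The fixed point of Proposition 9 is admissible, with $r=-\nu\Delta\varphi$.

Let $\mathcal L=\partial_t+\nabla\varphi\cdot\nabla+\frac12(\Delta\varphi)-\frac i2\Delta$. Then $v=e^{i\varphi}w$ solves (1.2) if and only if
$$\mathcal Lw+ifw=0,\qquad f=r+\kappa V*(|w|^2-m^\varphi). \tag{4.1}$$

Let $S(t,s)$ be the propagator of the continuity equation for $\nabla\varphi$. Put
$$\Pi_t=\sum_{t4^j\le1}\Delta_j,\qquad J(y,z)=\tfrac12\operatorname{Im}(\bar z\nabla y+\bar y\nabla z).$$
Define the real-valued, symmetric, $\mathbb R$-bilinear map
$$Q_t(y,z)=V*\Big[(1-\Pi_t)\operatorname{Re}(y\bar z)(t)-\Pi_t\int_0^tS(t,s)\operatorname{div}J(y,z)(s)\,ds\Big].$$

**Lemma 10.** *Let $\varphi$ be a phase.*

**(i)** *For $\varepsilon_1,\varepsilon_2\in\{0,\pm\varepsilon\}$ and $\sigma\in\{0,-\varepsilon\}$,*
$$|\kappa(t)Q_t(y,z)|_\sigma\lesssim t^{-1+(\varepsilon_1+\varepsilon_2-\sigma)/2}\|y\|_{L^\infty(0,t;\dot H^{\rho_c+\varepsilon_1})}\|z\|_{L^\infty(0,t;\dot H^{\rho_c+\varepsilon_2})}. \tag{4.2}$$

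**(ii)** *Let $w\in C([0,T];H^{\rho_c})$ solve $\mathcal Lw+ifw=0$ for some real $f\in L^1_{\rm loc}((0,T];L^\infty)$. Let $m=m^\varphi$, with $m_0=|w(0)|^2$. Then*
$$\partial_t|w|^2+\operatorname{div}(|w|^2\nabla\varphi)=-\operatorname{div}J(w,w), \tag{4.3}$$
$$V*(|w|^2-m)=Q_t(w,w)-V*(1-\Pi_t)m. \tag{4.4}$$
*Moreover $\|\kappa V*(1-\Pi_t)h\|_{0,0}\lesssim[h]_{0,\omega}$ for every $h$.*

*Proof.* (i) Let $e=\varepsilon_1+\varepsilon_2$ and $\delta=\alpha+e-\sigma\in(0,2)$. By (2.2), $V*(y\bar z)$ is bounded in $|\cdot|_{\sigma+\delta}$. The projection $1-\Pi_t$ therefore gains $t^{\delta/2}$.

Since $2\rho_c+e>1$, (2.2) also bounds $\operatorname{div}J$ in $B^{\omega+e-2}$, and $S$ is bounded on this space. Integration in time gives a factor $t$. The operator $V*\Pi_t$ maps $B^{\omega+e-2}$ to $B^\sigma$ with norm $\lesssim t^{-(2-\delta)/2}$. So both terms gain $t^{\delta/2}$, while $|\kappa|\lesssim t^{-1-\alpha/2}$.

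(ii) The function $v=e^{i\varphi}w$ solves a Schrödinger equation with a real potential in $L^1_{\rm loc}L^\infty$. Mollifying and using $\rho_c>1/2$, we get $\partial_t|v|^2=-\operatorname{div}\operatorname{Im}(\bar v\nabla v)$. This is (4.3).

The difference $d=|w|^2-m$ is continuous in $B^{\omega-1}$ and vanishes at $t=0$. By (2.1) and (4.3), $\partial_td\in L^1B^{\omega-2}$. Hence $d\in C_tB^{\omega-2}$, and Lemma 4(b) gives $d=-\int_0^tS(t,s)\operatorname{div}J(w,w)\,ds$. Using this formula for $\Pi_td$ gives (4.4). The last bound follows from (2.4). ∎

For $y\in X:=X^{\rho_c}([0,T])$ define
$$K(t,y)=\sum_j\min\big(t4^j,(t4^j)^{-1}\big)^{\varepsilon/2}\,2^{j\rho_c}\sup_{[0,T]}\|\Delta_jy\|,\qquad\|y\|_*^2=\int_0^TK(t,y)^2\,\frac{dt}t .$$
By Cauchy–Schwarz, $\|y\|_*\lesssim\|y\|_X$. By dominated convergence, $\|y\|_*\to0$ as $T\to0$ for fixed $y$.

Apply (4.2) with $\sigma=0$ to each pair of dyadic blocks, choosing the better signs $\varepsilon_i=\pm\varepsilon$. This gives
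$$|\kappa Q_t(y,z)|_0\lesssim t^{-1}K(t,y)K(t,z),\qquad\|\kappa Q(y,z)\|_{L^1(0,T;B^0)}\lesssim\|y\|_*\|z\|_*. \tag{4.5}$$

**Proposition 11.** *Let $w_+\in H^{\rho_c}$, and let $\varphi$ be admissible for $|w_+|^2$. For some $T>0$, equation (4.1) has a solution $w\in X$ with $w(0)=w_+$ and $f\in L^1(0,T;B^0)$. It is unique in $C([0,T];H^{\rho_c})$.*

*For the phases of Proposition 9, if $w_{+,k}\to w_+$ in $H^{\rho_c}$, then the same $T$ works for large $k$. Moreover $w_k\to w$ in $X$ and $f_k\to f$ in $L^1(0,T;B^0)$.*

*Proof.* Put $f_0=r-\kappa V*(1-\Pi_t)m^\varphi\in L^1B^0$. Both $f_0$ and $Q$ are real. By Lemma 10(ii), for $w\in C([0,T];H^{\rho_c})$ with $w(0)=w_+$, equation (4.1) is equivalent to
$$(\mathcal L+if_0)w=-i\kappa Q(w,w)w. \tag{4.6}$$

*Existence.* Let $\Phi(w)$ solve the linear equation with the right side of (4.6) as source and with data $w_+$. Let $w^0=\Phi(0)$. By Lemma 4(a) and (4.5), with $C$ independent of $T$,
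$$\|\Phi(w)-w^0\|_X\le C\|w\|_*^2\|w\|_X,$$
$$\|\Phi(w)-\Phi(w')\|_X\le C\big(\|w\|_*^2+\|w+w'\|_*\|w'\|_X\big)\|w-w'\|_X .$$
Choose $\eta$ small in terms of $C$ and $\|w_+\|_{H^{\rho_c}}$. Then choose $T$ so that $\|w^0\|_*\le\eta$. On the ball $\|w-w^0\|_X\le\eta$ we have $\|w\|_*\lesssim\eta$. So $\Phi$ maps this ball into the concentric ball of radius $\eta/2$ and contracts by the factor $\frac12$. Its fixed point is the solution, and $f=f_0+\kappa Q(w,w)\in L^1B^0$.

*Continuity.* By Proposition 9, $\nabla\varphi_k\to\nabla\varphi$ in $L^1B^1$ and $f_{0,k}\to f_0$ in $L^1B^0$. Lemma 4(c) gives $w_k^0\to w^0$ in $X$. So for large $k$ the maps $\Phi_k$ are uniform contractions of the same ball.

By Lemma 4(c) again, $Q_{k,t}(w,w)\to Q_t(w,w)$ in $B^0$ for each $t$. By (4.5) and dominated convergence, $\kappa Q_k(w,w)\to\kappa Q(w,w)$ in $L^1B^0$. Thus $\Phi_k(w)\to w$. It follows that $w_k\to w$, and then $f_k\to f$.

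*Uniqueness.* Let $w,w'$ be two solutions in $C([0,T];H^{\rho_c})$, bounded by $M$, and let $y=w-w'$. By (2.2),
$$\|hz\|_{H^{\rho_c-\varepsilon}}\lesssim|h|_{-\varepsilon}\|z\|_{H^{\rho_c}} .$$
By (4.2), the right side of (4.6) is therefore $O(t^{-1+\varepsilon/2})$ in $H^{\rho_c-\varepsilon}$, for both solutions. Lemma 4(a) shows that
$$D=\sup_{0<t\le T_1}t^{-\varepsilon/2}\|y(t)\|_{H^{\rho_c-\varepsilon}}<\infty\qquad(T_1\le T).$$

Given $\eta>0$, choose a Schwartz function $h$, and then $T_1$, such that
$$\|w(t)-h\|_{H^{\rho_c}}+\|w'(t)-h\|_{H^{\rho_c}}+T_1^{\varepsilon/2}\|h\|_{H^{\rho_c+\varepsilon}}\le\eta\qquad(0\le t\le T_1).$$
Split the second argument of $Q$ accordingly. Then (4.2) gives
$$|\kappa Q_t(w,w)|_0\lesssim M\eta\,t^{-1},\qquad|\kappa Q_t(y,w+w')|_{-\varepsilon}\lesssim D\eta\,t^{-1+\varepsilon/2}.$$
The source in the equation for $y$ is $-i\kappa[Q(w,w)y+Q(y,w+w')w']$. Its norm in $H^{\rho_c-\varepsilon}$ is $\lesssim M\eta Dt^{-1+\varepsilon/2}$. Hence $D\lesssim M\eta D$, so $D=0$ for small $\eta$. Lemma 5 gives uniqueness at later times. ∎

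## 5. Higher regularity, and proof of (A) and (B)

**Lemma 12.** *Let $\varphi$ be the phase of Proposition 9 for $w_+$, and let $w\in X^{\rho_c}([0,T])$ solve (4.1) with $w(0)=w_+$. Suppose that $\rho\ge\rho_c$ and that, for some $t_0\in[0,T]$,*
$$\|f\|_{L^1(0,T;B^0)}+\|w(t_0)\|_{H^\rho}\le M .$$
*Then there is $\tau\ge0$, depending only on $n,\gamma,\mu,\rho$, such that $\rho<\frac n2+\tau$ and*
$$\|\varphi\|_{0,2+\tau}+\sup_tt^{1-\gamma}|\varphi(t)|_\tau+\|f\|_{L^1(0,T;B^\tau)}\le C(M). \tag{5.1}$$
*In particular $w\in X^\rho([0,T])$.*

*Proof.* Lemma 4(a) bounds $\|w_+\|_{H^{\rho_c}}$, and hence $\nu$. So (5.1) holds with $\tau=0$. Let $\eta=-\omega/2>0$. It suffices to show that if (5.1) holds for some $\tau$ with $\frac n2+\tau\le\rho$, then it holds for $\tau+\eta$.

Choose $s\in(\rho_c,\frac n2+\tau)$, with $s>\frac n2$ if $\tau>0$, so close to $\frac n2+\tau$ that
$$s^*:=\min(s,2s-\tfrac n2)>\tfrac n2+\tau-\eta .$$
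By Lemma 4(a), $w$ is bounded in $H^s$. Let $d=|w|^2-m$. We claim that
$$\|\Delta_jm(t)\|\lesssim2^{-js^*},\qquad\|\Delta_jd(t)\|\lesssim2^{-js^*}\min(1,t4^j)\qquad(j\ge0).$$

If $s<n/2$, then $|w|^2$ is bounded in $B^{2s-n}$ and $\operatorname{div}J(w,w)$ in $B^{2s-n-2}$. Lemma 4(b), applied to $m$ and $d$, gives the claim. If $s>n/2$, these two functions are bounded in $H^s$ and $H^{s-2}$, where $s-2>-n/2$. In that case use Lemma 4(a) with $c=1$.

Since $s^*+\frac n2-\mu>\alpha+\tau+\eta$, the potential $V*m$ is bounded in $B^\sigma$ for some $\sigma>\alpha+\tau+\eta$. Lemma 7(ii) and interpolation give the two bounds on $\varphi$ with $\tau+\eta$.

The same inequality and (2.4) bound the blocks $j\ge0$ of $\kappa V*d$ in $L^1B^{\tau+\eta}$. The blocks $j<0$ are controlled by the $L^1B^0$ norm. As $f=\kappa V*d-\nu\Delta\varphi$, the induction is complete. ∎

**Proof of (A) and (B).** Take $w$ from Proposition 11 and apply Lemma 12 with $t_0=0$. Then $w\in C([0,T];H^\rho)$. By (5.1) and interpolation, $e^{i\varphi(t)}$ is a multiplier on $H^\rho$ that depends continuously on $t>0$. So $v=e^{i\varphi}w$ has the required properties.

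Uniqueness is contained in Proposition 11. Since $|v(t)|^2\to|w_+|^2$ in $L^1$, the solution determines $m_0$, hence $\varphi$, hence $w_+$. This proves (A).

If $w_{+,k}\to w_+$ in $H^\rho$, then (5.1) holds uniformly in $k$. Propositions 9 and 11 and Lemma 4(c) give $w_k\to w$ in $X^\rho$. This proves (B). ∎

Since $\varphi_k(t)\to\varphi(t)$ in $B^0$ with a uniform bound in $B^\tau$, we also obtain
$$v_k(t)\to v(t)\quad\text{in }H^\rho\qquad(0<t\le T). \tag{5.2}$$

## 6. The range: proof of (C) and (D)

**Lemma 13.** *Let $v$ be an $H^{\rho_c}$ solution on $(0,1]$ with $[\,|v|^2]_{0,\omega}+\|v(1)\|_{H^{\rho_c}}\le M$. Then (1.4) holds in $H^{\rho_c}$ for some $w_+$. The potential in (4.1) satisfies $\|f\|_{0,0}\le C(M)$.*

*Proof.* All constants depend only on $M$. The potential $g=V*|v|^2$ is bounded in $[\cdot]_{0,\alpha}$. It is also bounded in $B^0$, because $|g|_0\lesssim\|v\|^2+|g|_\alpha$. Choose $\nu'$ so large that $\psi=\mathcal H_{\nu'}g$ lies in $\mathcal P$.

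The function $z=e^{-i\psi}v$ solves
$$\mathcal L_\psi z-i\nu'(\Delta\psi)z=0,\qquad z(1)=v(1). \tag{6.1}$$
By Lemma 4(a), $z$ extends to an element of $X^{\rho_c}([0,1])$. Put $m_0=|z(0)|^2$, and let $\nu,\Gamma,\varphi$ be the objects attached to $m_0$ in Section 3.

By (4.4) and (4.5) for the phase $\psi$,
$$\|\kappa V*(|v|^2-m^\psi)\|_{0,0}\le C. \tag{6.2}$$
So the source in equation (3.7) for $\Gamma\psi-\psi$ is bounded in $L^1B^0$. By (3.4), $\|\Gamma\psi-\psi\|_{\beta_*,\gamma}\le C$. By (3.10), $\|\Gamma^k\psi-\psi\|_{\beta_*,\gamma}\le2C$ for all $k$. Since $\Gamma^k\psi\to\varphi$ in $\|\cdot\|_{0,\gamma}$, Fatou's lemma gives $\|\varphi-\psi\|_{\beta_*,\gamma}\le2C$.

Now $\gamma=2-2\beta_*$, so (3.9) applies. Together with (6.2), it shows that
$$f=\kappa V*(|v|^2-m^\varphi)-\nu\Delta\varphi$$
is bounded in $L^1B^0$. By Lemma 4(a), $w=e^{-i\varphi}v$ extends to an element of $X^{\rho_c}([0,1])$. Finally $|w(0)|^2=|z(0)|^2=m_0$. Thus $\varphi$ is the phase attached to $w_+=w(0)$. ∎

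**Proof of (C).** If (1.5) holds, apply Lemma 13 and then Lemma 12 with $t_0=1$.

Conversely, suppose that (1.4) holds. By Proposition 11, $f\in L^1B^0$ near $t=0$, and hence on $(0,1)$. So $w\in X^{\rho_c}([0,1])$ by Lemma 4(a), and (2.3) gives (1.5). ∎

**Lemma 14.** *Let $v$ be an $H^{\rho_c}$ solution on $(0,1]$ satisfying (1.5), and let $v_k(1)\to v(1)$ in $H^{\rho_c}$. For large $k$, the solution $v_k$ exists on $(0,1]$, and $[\,|v_k|^2]_{0,\omega}$ is bounded uniformly in $k$.*

*Proof.* Let $g=V*|v|^2$. Fix $\nu'$ with $C_0\mathcal N_{\nu'}(g;(0,1])\le\frac14$, and write $\mathcal N=\mathcal N_{\nu'}$. Let $(t_k,1]$ be the maximal backward interval of existence of $v_k$. Put
$$g_k=V*|v_k|^2,\qquad\psi_k=\mathcal H_{\nu'}g_k,\qquad z_k=e^{-i\psi_k}v_k,\qquad A_k(t)=\int_t^1|\psi_k|_2 .$$

Suppose $A_k(t_0)\le1$. On $[t_0,1]$, the solution operator $U_k$ of (6.1) for $\psi_k$ is then bounded from $H^s$ to $X^s$, for $s=\rho_c$ and $s=\rho_c+\varepsilon$. The bound does not depend on $k$ or $t_0$.

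Given $\eta>0$, write $v_k(1)=h+h_k$, where $h$ is a fixed Schwartz function and $\|h_k\|_{H^{\rho_c}}\le\eta$ for large $k$. Then
$$g_k=V*\operatorname{Re}(\bar z_kU_kh)+V*\operatorname{Re}(\bar z_kU_kh_k).$$
By (2.2), the first term is bounded in $|\cdot|_{\alpha+\varepsilon}$ by a constant $C_h$. By (2.3), the second is bounded in $[\cdot]_{0,\alpha}$ by $C\eta$. Using $\theta_j(s)\le(s4^j)^{-\gamma+\varepsilon/2}$ for the first term, we obtain
$$\mathcal N(g_k;[t_0,T])\le C_hT^{\varepsilon/2}+C\eta\qquad(t_0\le T).$$
Choose $\eta$, and then $T$, so that the right side is at most $1/(4C_0)$.

On $[T,1]$, Lemma 5 gives $g_k\to g$ uniformly in $B^0$. Since $4^j\theta_j(s)\le1/s$, it follows that $\mathcal N(g_k;[T,1])\to\mathcal N(g;[T,1])$.

By Lemma 7(i), for all large $k$, the inequality $A_k(t_0)\le1$ therefore implies $A_k(t_0)\le\frac34$. By continuity, $A_k\le1$ on $(t_k,1]$. So $z_k$ is uniformly bounded in $X^{\rho_c}$ there. Then $g_k$ is bounded in $B^0$, and $t_k=0$ by Lemma 5. The uniform bound follows from (2.3). ∎

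**Proof of (D).** By (5.2) and Lemma 5, $\mathcal D$ is open, $\Omega$ is continuous, and $\mathcal D=H^\rho$ if $\mu<2$. Injectivity follows from (A). By (C) and Lemmas 5 and 14, the range is the intersection of $H^\rho$ with an open subset of $H^{\rho_c}$ that contains $0$.

It remains to prove that $\Omega^{-1}$ is continuous. Suppose $\Omega w_{+,k}\to\Omega w_+$ in $H^\rho$. By Lemmas 14, 13 and 12, the bound (5.1) holds on $[0,1]$ uniformly in $k$. So the linear maps $v_k(1)\mapsto w_{+,k}$ defined by (4.1) are uniformly bounded on $H^\rho$ and on $H^{\rho'}$ for some $\rho'>\rho$. As $v_k(1)$ converges in $H^\rho$, the high-frequency tails of $w_{+,k}$ are uniformly small in $H^\rho$.

Next, test (4.3) against $\Theta_R=\Theta(|x|/R)$, with $\Theta$ as in Proposition 2 and $0\le\Theta\le1$. The multiplier property on $H^{1/2}$ gives
$$\Big|\int\Theta_R\big(|w_{+,k}|^2-|v_k(1)|^2\big)\Big|\lesssim|\nabla\Theta_R|_0\,(1+\|\varphi_k\|_{0,1})\sup_t\|w_k\|_{H^{1/2}}^2\lesssim R^{-1}.$$
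By mass conservation, the densities $|w_{+,k}|^2$ are tight. Hence $\{w_{+,k}\}$ is precompact in $H^\rho$.

By (5.2) and Lemma 5, the solution attached to any limit point agrees near $t=0$ with the solution attached to $w_+$. By (A), that limit point is $w_+$. ∎

## 7. Explicit phases and sharpness

**Proof of Proposition 2.** It suffices to check admissibility. Proposition 11 then gives existence and uniqueness, and Lemma 4(a) with $\tau=0$ gives $w\in X^\rho$.

(1) Let $g_0=V*m_0$ and $c_j=2^{j\alpha}|\Delta_jg_0|_0$, so that $\sum c_j<\infty$. We have $|\Delta_j\varphi_D|_\sigma\lesssim t^{\gamma-1}2^{j(\sigma-\alpha)}c_j$, and this block vanishes if $t4^j>16$. Hence $\varphi_D$ is a phase, and
$$t^{1/2}|\varphi_D(t)|_1\lesssim\sum_{t4^j\le16}c_j(t4^j)^{\gamma-1/2}.$$
The right side is bounded and is integrable against $dt/t$. So $|\nabla\varphi_D|^2\in L^1B^0$ and $\|\varphi_D\|_{1/2,1}<\infty$.

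By (3.9) with $\varphi'=0$ and $\beta=\frac12$, we get $\kappa V*(m^{\varphi_D}-m_0)\in L^1B^0$. Finally, $\partial_t\varphi_D+\kappa g_0$ is obtained from $t^{\gamma-2}g_0$ by a bounded Fourier multiplier supported in $t|\xi|^2\ge1$. It lies in $L^1B^0$ by (2.4). These three facts give $r\in L^1B^0$.

(2) Let $\delta=\beta_*/N<\min(\gamma,\rho-\rho_c)$. Then $m_0\in B^{\omega+2\delta}$ and $\omega+2\delta<0$. By (3.7), (3.3) and (3.8), for $\varphi,\varphi'\in\mathcal P$,
$$\|\Gamma\varphi-\Gamma\varphi'\|_{\beta+\delta,\gamma}\lesssim\|\varphi-\varphi'\|_{\beta,\gamma}\qquad(0\le\beta<1-\delta).$$
With $\varphi^k=\Gamma^k0$, induction gives $\|\varphi^{N+1}-\varphi^N\|_{\beta_*,\gamma}<\infty$. For the phase $\varphi^{N+1}$,
$$r=-\nu\Delta\varphi^{N+1}+\kappa V*\big(m^{\varphi^{N+1}}-m^{\varphi^N}\big).$$
This lies in $L^1B^0$ by (3.9). ∎

**Proof of Proposition 3.** Since $\lambda<0$, there is a Schwartz function $h$ with negative energy
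$$E(h)=\tfrac12\|\nabla h\|^2+\tfrac\lambda2\int(V*|h|^2)|h|^2 .$$
Take $u(1,x)=\ell^{n/2+\rho_c}h(\ell x)$ with $0<\ell\le1$. Its energy is $\ell^{4-\gamma}E(h)<0$. Also $\|v(1)\|\lesssim\ell^{\rho_c}$ and $\|v(1)\|_{H^1}\lesssim\ell^{\rho_c-1}$. Hence $\|v(1)\|_{H^\rho}\lesssim\ell^{\rho_c-\rho}\to0$ as $\ell\to0$.

For $\gamma<2$, the $H^1$ solution $u$ is global, is bounded in $H^1$, and conserves mass and energy [C]. Suppose that $e^{-i\psi(t)}v(t)$ converges in $L^2$ as $t\to0$. Then so does $|v(t)|$. Consequently $\sup_y\|u(t)\|_{L^2(|x-y|<R)}\to0$ as $t\to\infty$, for each $R$. By Hardy's inequality,
$$(V*|u|^2)(y)\le R^{-\gamma}\|u\|^2+C\|u\|_{H^1}\|u\|_{L^2(|x-y|<R)} .$$
So the potential energy tends to zero, which contradicts $E<0$. ∎
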